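\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{natbib}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{protocol}{Protocol}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{Learning Optimal Taxes in Atomic Congestion Games\\ from No-Regret Play}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In atomic congestion games, the known optimal taxes are computed from a full description of the game. We show that their guarantee can be reached by learning. For weighted games whose costs are nondecreasing and grow at most like degree $d$, we give a tax rule that each facility runs alone, observing only its own load and cost. After $O_d(\epsilon^{-(d+2)}\log(1/\epsilon))$ rounds of arbitrary play, the average social cost is at most $B_{d+1}+\epsilon$ times the optimum, plus a term proportional to the players' average regret. Here $B_{d+1}$ is the Bell number, which no tax can beat even with full information. The number of rounds is independent of the number of players, the number of facilities, the weights and the scale of the costs. Neither convexity nor smoothness is assumed. For unweighted games, a second local rule attains the optimal factor for every class of costs with convex social cost, and approaches the social optimum in large populations. These results answer the question of Cui, Fazel and Du (2024) on learning taxes in atomic games, and do so under no-regret and quantal response play.
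\end{abstract}

\section{Introduction}

Users of a shared network choose routes without accounting for the delay they cause to others. Taxes are the classical remedy, but a good tax depends on cost functions and demands that the operator rarely knows. \citet{cui2024} posed tax design as a learning problem: the designer posts a tax, sees the loads and costs at the resulting equilibrium, and repeats. For nonatomic games with $F$ facilities and $\beta$-smooth costs, they learn an $\epsilon$-optimal tax from $O(F^2\beta/\epsilon)$ exact equilibria. They ask whether one can handle atomic games, replace exact equilibria by no-regret or quantal response play, and dispense with knowledge of $\beta$.

Atomic games are harder even when nothing has to be learned. A taxed game can have many equilibria of different quality, and the marginal cost tax can be worse than no tax \citep{paccagnan2021local}. For polynomial costs of degree $d$, the best factor that taxes can guarantee is the Bell number $B_{d+1}$, which equals $2,5,15,52$ for $d=1,2,3,4$ \citep{bilo2019,paccagnan2021,fischer2023}. The taxes that attain it are obtained by solving an optimization problem over all cost functions and all action sets. Taxes that depend only on each facility's own cost function provably fall short \citep{paccagnan2021local}. This leads to the following question:
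\begin{center}
\emph{Can a designer who does not know an atomic congestion game learn, by watching no-regret play,\\ to tax it as well as a designer who knows everything?}
\end{center}
In terms of the worst-case factor, the answer is yes, and the learning can be done separately at each facility.

\subsection{Main Contributions and Technical Novelties}

\textbf{1. Optimal efficiency with sample complexity independent of the game.} Consider weighted games in which each $c_f(x)$ is nondecreasing and $c_f(x)/x^d$ is nonincreasing. Our rule reaches the factor $B_{d+1}+\epsilon$ in $O_d(\epsilon^{-(d+2)}\log(1/\epsilon))$ rounds (Theorem~\ref{thm:main}). It knows only $d$ and $\epsilon$. Its taxes are nonnegative, nondecreasing in the load, and at most $2B_{d+1}$ times the largest cost seen at the facility. The guarantee holds for every sequence of play, with the players' regret as an additive term. To our knowledge, it is the first learning guarantee for optimal taxes in atomic games. Adaptation is essential: a static local tax can be worse by a factor $e^{d-o(d)}$, even if it knows the cost function (Proposition~\ref{prop:static}).

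\textbf{2. Every convex cost class.} For unweighted games with convex social cost and no growth restriction, a second local rule attains the optimal factor of \citet{paccagnan2021} at rate $1/\sqrt T$ (Theorem~\ref{thm:convex}). This rule uses temporary subsidies, and its rate depends on the size of the game. For smooth costs and large populations it approaches the social optimum without knowing the smoothness coefficient.

\textbf{3. Competing with an unobserved optimum.} The right tax for a facility depends on its load at the social optimum, which is never observed. We do not estimate this load. Each facility instead solves a one-dimensional online problem in which every possible optimal load is a comparator. The players' regret then ties these separate guarantees together.

\textbf{4. Effective loads and a lower envelope.} A change of variables shows that every cost of degree $d$, convex or not, behaves no worse than the monomial $x^d$. Each facility applies it to the smallest cost function consistent with its data. Underestimating the cost is harmless except at loads that are actually visited, where the error is then corrected. The rule therefore needs no exploration phase.

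Proofs are in the appendix.

\textbf{Notations.} We write $[n]=\{1,\dots,n\}$ and $\mathrm{clip}(a,l,r)=\min\{\max\{a,l\},r\}$. Logarithms are natural, $0^0=1$ and $\inf\emptyset=\infty$. For a function $\ell$ on the integers, $\Delta\ell(k)=\ell(k+1)-\ell(k)$. Poisson and binomial variables are written $\Poi(\mu)$ and $\Bin(k,q)$. The notation $O_d(\cdot)$ hides constants that depend only on $d$.

\section{Related Work}

\paragraph{Learning taxes in nonatomic games.} The closest work is \citet{cui2024}, whose load-and-cost feedback we adopt. Earlier, \citet{bhaskar2019} found tolls enforcing a target flow from equilibrium queries, also for atomic splittable games with a unique equilibrium. \citet{roth2016} optimized tolls from revealed preferences, and \citet{maheshwari2021} analyzed adaptive tolls on parallel networks. In these settings a suitable tax makes the desired flow the equilibrium. With unsplittable players, no tax need rule out inefficient equilibria.

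\paragraph{Optimal taxes in atomic games.} \citet{caragiannis2010} obtained the factor $2$ for affine costs, and \citet{bilo2019} obtained $B_{d+1}$ for polynomials. \citet{paccagnan2021} determined the optimal factor for every class of nondecreasing costs with convex social cost, and showed that beating it is NP-hard even for a central planner. \citet{fischer2023} treat weighted games and give an unconditional lower bound. These optimal taxes all use the whole game. The best static local taxes for unweighted games give $2.012$, $5.101$, $15.551$ and $55.452$ for $d=1,2,3,4$ \citep{paccagnan2021local}; see also \citet{skopalik2020}. Our one-parameter tax families come from the full-information constructions of \citet{bilo2019} and \citet{paccagnan2021}. What is new is how to run them when both the parameter and the cost function are unknown.

\paragraph{No-regret play and adaptive incentives.} Bounding social cost through deviations to a fixed optimum is the standard route from equilibria to no-regret play \citep{blum2008,roughgarden2015}. \citet{zhang2024} steer no-regret learners with player-specific payments, and \citet{vasileiou2026} learn incentives in continuous games with unknown parameters. Our taxes depend only on the load of a facility.

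\paragraph{Online learning.} Choosing a tax that serves all comparators at once is in the spirit of approachability \citep{blackwell1956}. Our first update has the multiplicative form of \citet{cesa2007}. The second is online gradient ascent \citep{zinkevich2003}, combined with optimism about unvisited states as in \citet{brafman2002}.

\section{Preliminaries}

\paragraph{Atomic congestion games.} A weighted game has a set $\F$ of $F$ facilities and $n$ players. Player $i$ has a weight $w_i>0$ and an action set $\A_i\subseteq2^{\F}$. A profile $a=(a_1,\dots,a_n)$ puts load $x_f(a)=\sum_{i:f\in a_i}w_i$ on facility $f$. The game is \emph{unweighted} if all weights are $1$.

\paragraph{Cost function.} Facility $f$ has a cost function $c_f:[0,\infty)\to[0,\infty)$. The value $c_f(0)$ plays no role and is set to $0$. The social cost and its optimum are
\[
\Psi(a)=\sum_fx_f(a)\,c_f(x_f(a)),\qquad \OPT=\min_a\Psi(a).
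\]

\begin{assumption}\label{asp:degree}
For a known integer $d\ge1$, each $c_f(x)$ is nondecreasing and $c_f(x)/x^d$ is nonincreasing on $(0,\infty)$.
\end{assumption}

This class contains all polynomials of degree at most $d$ with nonnegative coefficients, and all nonnegative nondecreasing concave functions. It is closed under sums, maxima and minima. Its members need not be differentiable, convex or bounded.

\paragraph{Taxes and equilibria.} A tax $\tau$ assigns a function $\tau_f$ of the load to each facility. Player $i$ pays
\[
C_i(a;\tau)=w_i\sum_{f\in a_i}(c_f+\tau_f)(x_f(a)).
\]
As usual, taxes do not count toward $\Psi$. A distribution over profiles is a \emph{coarse correlated equilibrium} (CCE) if no player can lower her expected cost by committing to a fixed action. Pure and mixed Nash equilibria are special cases. Pure equilibria exist under every tax in unweighted games \citep{rosenthal1973}.

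\paragraph{Bell numbers.} For $N\sim\Poi(1)$, write
\[
B=B_{d+1}=\E[N^{d+1}]=\E[(N+1)^d].
\]
Jensen's inequality gives $B\ge2^d$.

\section{Tax Design for Atomic Congestion Games}\label{sec:design}

We first identify the factor that a learner should aim for, and then define the learning problem.

\subsection{The Best Achievable Factor}

For a cost $c>0$ on the positive integers such that $\ell(k)=kc(k)$ is convex on $\{0,1,2,\dots\}$, let
\[
\rho_c=\sup_{k\ge1}\frac{\E\,\ell(\Poi(k))}{\ell(k)}.
\]
The following bound is known \citep{caragiannis2010,fischer2023}. We include its short proof.

\begin{proposition}\label{prop:lower}
For every $r<\rho_c$ there is an unweighted game with all costs equal to $c$ in which every tax admits a mixed Nash equilibrium of expected social cost at least $r\cdot\OPT$. For $c(x)=x^d$ this holds for every $r<B_{d+1}$.
\end{proposition}

The players can follow such an equilibrium in every round. Hence the bound also applies to a designer who knows the game and changes the tax over time.

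A \emph{static local rule} assigns to each cost function a nonnegative tax function, regardless of the rest of the game. In weighted games such rules are far from optimal.

\begin{proposition}\label{prop:static}
Let $k\ge1$ be an integer with $k^{d+1}<(k+1)^d$. For every static local rule, some game with costs $x^d$ and equal weights has a pure Nash equilibrium of social cost at least $k^{d+1}\OPT$.
\end{proposition}

For $d=4$ this gives $243$, whereas $B_5=52$. In general the largest such $k$ is $(1+o(1))d/\log d$, and $B_{d+1}^{1/(d+1)}=(1+o(1))d/(e\log d)$ \citep{debruijn1958}. The gap is therefore $e^{d-o(d)}$.

\subsection{Online Tax Design}

\begin{protocol}\label{prot}
In each round $t=1,2,\dots$, the designer posts a tax $\tau^t$, the players choose a profile $a^t$, and the designer observes the load $x_f^t=x_f(a^t)$ and the cost $c_f(x_f^t)$ of each facility.
\end{protocol}

A rule is \emph{local} if $\tau_f^t$ depends only on earlier observations at $f$. We place no restriction on how $a^t$ is chosen. Our bounds depend on the players' total regret against a profile $a^*$,
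\[
\Reg_T(a^*)=\sum_{t=1}^T\sum_{i=1}^n\bigl[C_i(a^t;\tau^t)-C_i(a_i^*,a_{-i}^t;\tau^t)\bigr].
\]
This quantity covers three behavioral models.
\begin{enumerate}
\item \emph{Equilibrium feedback.} If, given the past, $a^t$ is drawn from any CCE of $\tau^t$, then $\E\,\Reg_T(a^*)\le0$.
\item \emph{No-regret dynamics.} $\Reg_T(a^*)$ is at most the sum of the players' external regrets. The players need not converge or restart when the tax changes.
\item \emph{Quantal response.} If each $a^t$ is drawn from a logit equilibrium with temperature $\nu$, then $\E\,\Reg_T(a^*)\le\nu T\sum_i\log|\A_i|$.
\end{enumerate}

The usual deviation argument splits the social cost over facilities.

\begin{lemma}\label{lem:split}
Suppose that every $c_f+\tau_f^t$ is nondecreasing. For any profile $a^*$, with $z_f=x_f(a^*)$,
\[
\sum_{t=1}^T\Psi(a^t)\le\Reg_T(a^*)+\sum_f\sum_{t=1}^T\Bigl[z_f\,(c_f+\tau_f^t)(x_f^t+z_f)-x_f^t\,\tau_f^t(x_f^t)\Bigr].
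\]
\end{lemma}

It thus suffices for each facility to keep its bracket below roughly $Bz_fc_f(z_f)$ on average. There are three obstacles. The load $z_f$ is unknown. The bracket involves the cost at $x_f^t+z_f$, a load that may never occur. Finally, errors must be small relative to the social cost, since a fixed additive error per facility would make the number of rounds grow with the game.

\section{Learning Optimal Taxes in Atomic Congestion Games}\label{sec:alg}

We begin with the full-information tax for the monomial $x^d$.

\begin{definition}\label{def:poly}
Let $\theta_d=1$ and $\theta_{k-1}=\sum_{j=k}^d\binom jk\theta_j$ for $k=d,\dots,1$. For $v,r\ge0$ define
\[
g_v(r)=\sum_{j=0}^{d-1}\theta_jv^{d-j}r^j,\qquad h_v(r)=r^d+g_v(r).
\]
Define also
\[
\alpha=\sum_{j=0}^d\Bigl(1-\frac jd\Bigr)\theta_j,\qquad
p_k=\frac1d\sum_{j=k}^d\binom jk(j-k+1)\,\theta_j,\qquad
P(r)=\sum_{k=1}^dp_kr^k.
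\]
\end{definition}

The recursion says that $h_1(r+1)-rg_1(r)=h_1(1)$ for all $r$. Substitute $r=N\sim\Poi(1)$, take expectations and use $\E[Ng_1(N)]=\E[g_1(N+1)]$. This gives
\begin{equation}\label{eq:const}
\sum_{j=0}^d\theta_j=h_1(1)=B,\qquad\text{and hence}\qquad0<\alpha\le B,\quad\sum_kp_k\le B,
\end{equation}
where the last bound uses $p_k\le\theta_{k-1}$. Note also that $p_d=1/d$. For example, $d=2$ gives $g_1(r)=r+3$.

If $c(x)=x^d$ and $z$ is known, the tax $g_z$ makes the bracket in Lemma~\ref{lem:split} equal to $Bz^{d+1}$ at every load. Our algorithm replaces $z$ by a running parameter $v_t$, and the load by an estimate of $c^{1/d}$.

\subsection{Main Algorithm}

\begin{algorithm}[ht]
\caption{Local Tax Learning (run separately at each facility)}\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{Initialize}: degree $d$, accuracy $\gamma\in(0,\frac1{8B}]$, step size $\eta=\gamma^{d+1}$, level $s_1=0$, envelope $u_1\equiv0$.
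\For{$t=1,2,\dots$}
\State Set $v_t=s_t^{1/d}$ and post the tax $\tau^t(x)=g_{v_t}(u_t(x))$.
\State Observe the load $x_t$ and the cost $c(x_t)$.
\If{$u_t(x_t)\ge v_t$}
\State $\xi_t=u_t(x_t)$.
\Else
\State $\xi_t=x_tv_t/y_t$, where $y_t=\inf\{r:u_t(r)\ge v_t\}$. \Comment{$\xi_t=0$ if $y_t=\infty$}
\EndIf
\State $s_{t+1}=(1-\eta\alpha)s_t+\eta\sum_{k=1}^dp_kv_t^{d-k}\xi_t^k$.
\State $u_{t+1}(x)=\max\bigl\{u_t(x),\ c(x_t)^{1/d}\min\{1,x/x_t\}\bigr\}$ if $x_t>0$, and $u_{t+1}=u_t$ otherwise.
\EndFor
\end{algorithmic}
\end{algorithm}

A facility stores two objects. The function $u_t^d$ is the smallest cost satisfying Assumption~\ref{asp:degree} that agrees with its observations. The level $s_t$ is a moving average driven by the \emph{effective load} $\xi_t$, and it sets the size of the tax. For $d=1$ and $c(x)=x$, the rule charges a flat toll equal to a moving average of past costs, each capped at the largest earlier one.

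\begin{lemma}\label{lem:basic}
Let $M_t$ be the largest cost observed at the facility before round $t$, with $M_1=0$.
\begin{enumerate}
\item[(a)] $u_t$ is continuous and nondecreasing, $u_t(0)=0$, $u_t(x)/x$ is nonincreasing, and $u_t\le u_{t+1}\le c^{1/d}$.
\item[(b)] $0\le\xi_t\le u_t(x_t)$ and $0\le s_t\le2M_t$.
\item[(c)] $\tau^t$ is nondecreasing and $0\le\tau^t\le2BM_t$.
\end{enumerate}
\end{lemma}

The key property of the algorithm concerns a single facility and an arbitrary sequence of loads.

\begin{proposition}\label{prop:local}
There is a constant $C_d$ with the following property. For every cost $c$ satisfying Assumption~\ref{asp:degree}, every sequence $x_1,\dots,x_T\ge0$ and every $z\ge0$, Algorithm~\ref{alg:main} satisfies
\[
\sum_{t=1}^T\bigl[z(c+\tau^t)(x_t+z)-x_t\tau^t(x_t)\bigr]
\le\Bigl((B+C_d\gamma)T+\frac{C_d\log(1/\gamma)}{\gamma^{d+1}}\Bigr)zc(z)+C_d\gamma\sum_{t=1}^Tx_tc(x_t).
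\]
\end{proposition}

Every error term is a multiple of either the comparator's cost or the realized cost. Summing over facilities therefore introduces no dependence on the size of the game.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{asp:degree}, let every facility run Algorithm~\ref{alg:main}. For every sequence of play, every $T$ and every optimal profile $a^*$,
\begin{equation}\label{eq:main}
(1-C_d\gamma)\sum_{t=1}^T\Psi(a^t)\le\Bigl((B_{d+1}+C_d\gamma)T+\frac{C_d\log(1/\gamma)}{\gamma^{d+1}}\Bigr)\OPT+\Reg_T(a^*).
\end{equation}
Consequently, for each $\epsilon\in(0,\frac12]$ there are $\gamma$ and $T_0=O_d(\epsilon^{-(d+2)}\log(1/\epsilon))$, depending only on $d$ and $\epsilon$, such that the following holds. If $T\ge T_0$ and $\E\,\Reg_T(a^*)\le R$ with $R\ge0$, then
\[
\frac1T\sum_{t=1}^T\E\,\Psi(a^t)\le(B_{d+1}+\epsilon)\,\OPT+\frac{2R}T.
\]
\end{theorem}

By Proposition~\ref{prop:lower}, the factor $B_{d+1}$ is optimal. Under equilibrium feedback $R=0$, so $T_0$ samples suffice however the equilibria are selected. A designer who also observes the total cost can make the tax settle and control individual rounds.

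\begin{corollary}\label{cor:settle}
Under Assumption~\ref{asp:degree}, suppose that each $a^t$ is an arbitrary pure Nash equilibrium of $\tau^t$. There is a rule for which, over an infinite horizon, all but $O_d(\epsilon^{-(d+3)}\log(1/\epsilon))$ rounds satisfy $\Psi(a^t)\le(B_{d+1}+\epsilon)\OPT$. The rule changes the tax at most that many times.
\end{corollary}

\begin{remark}
These guarantees concern the play that occurs. An inefficient equilibrium that is never played is not ruled out. If the feedback is always a worst CCE of the posted tax, Theorem~\ref{thm:main} also yields a static tax: for $t$ uniform in $[T_0]$, the worst CCE of $\tau^t$ costs at most $(B_{d+1}+\epsilon)\OPT$ in expectation.
\end{remark}

\begin{remark}
We have not optimized $C_d$, which grows quickly with $d$. We do not claim that the exponent $d+2$ is optimal.
\end{remark}

\subsection{Analysis of a Single Facility}\label{sec:single}

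We now state the four steps behind Proposition~\ref{prop:local}. Fix $z>0$ and define
\[
\zeta_t=u_t(z),\qquad\sigma_t=\zeta_t^d,\qquad\chi_t=\min\{u_t(x_t),\ x_t\zeta_t/z\}.
\]
Thus $\sigma_t$ is the estimated cost at the comparator, and $\chi_t$ is the effective load as seen from the comparator. Let
\[
E_t=h_{v_t}(\zeta_t+\chi_t)-\frac{\chi_t}{\zeta_t}\,g_{v_t}(\chi_t)-B\sigma_t,\qquad
e_t=\bigl(c(x_t)-u_t(x_t)^d\bigr)\mathbf 1\{x_t>z\},
\]
with $E_t=0$ if $\zeta_t=0$. The quantity $E_t$ is the excess per unit of comparator load that would arise for the monomial cost, with load $\chi_t$ and comparator $\zeta_t$. The first step shows that the true excess is no larger, up to the estimation error $e_t$.

\begin{lemma}\label{lem:monomial}
$(c+\tau^t)(x_t+z)-\frac{x_t}z\,\tau^t(x_t)-Bc(z)\le E_t+2^de_t$.
\end{lemma}

The second step bounds $E_t$ by a linear payoff. Its slope $G_t$ does not depend on $z$, so one update serves all comparators.

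\begin{lemma}\label{lem:linear}
If $\zeta_t>v_t$ then $\chi_t\le\xi_t$, and if $\zeta_t<v_t$ then $\chi_t\ge\xi_t$. If $\zeta_t,v_t>0$, then with $G_t=P(\xi_t/v_t)-\alpha$,
\[
E_t\le(\sigma_t-s_t)\,G_t\qquad\text{and}\qquad s_{t+1}=s_t(1+\eta G_t).
\]
\end{lemma}

The slope can be arbitrarily large, and the level starts at zero, so standard regret bounds do not apply directly. The third step handles both problems with a truncated potential. Let $\delta=\gamma^{2d+1}$ and
\[
V(s,\sigma)=s-(1+\gamma)\,\sigma\log\max\{s/\sigma,\ \delta\},\qquad V(s,0)=s.
\]

\begin{lemma}\label{lem:potential}
For a constant $C$ that depends only on $d$,
\[
E_t\le\frac{V(s_t,\sigma_t)-V(s_{t+1},\sigma_t)}\eta+C\gamma\Bigl(\sigma_t+\frac{x_t}z\,c(x_t)\Bigr).
\]
\end{lemma}

The last step bounds the total estimation error.

\begin{lemma}\label{lem:estimate}
$\sum_{t=1}^Te_t\le(2/\gamma)^{d+1}c(z)+d\gamma\sum_{t=1}^T\frac{x_t}z\,c(x_t)$.
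\end{lemma}

\subsection{Arbitrary Convex Social Costs}

For unweighted games we can drop the growth condition and match the full-information factor for each cost class.

\begin{assumption}\label{asp:convex}
The game is unweighted and $n$ is known. Each $c_f$ maps $[n]$ to $[0,1]$, and $\ell_f(k)=kc_f(k)$ is convex on $\{0,\dots,n\}$.
\end{assumption}

Extend $\ell_f$ beyond $n$ with its last slope, and let $\bar\ell_f(\mu)=\E\,\ell_f(\Poi(\mu))$.

Fix a facility. Let $S_t$ consist of $0$ and the loads seen before round $t$. Call $k\in S_t$ \emph{linked} if $k-1$ or $k+1$ lies in $S_t$, and \emph{isolated} otherwise. Let $\ell_t$ be the maximum of $0$ and the lines through $(j,\ell(j))$ and $(j+1,\ell(j+1))$, over all $j$ with $j,j+1\in S_t$. Put $\bar\ell_t(\mu)=\E\,\ell_t(\Poi(\mu))$. Given a parameter $\mu_t$, define for $k\ge0$
\[
\phi_t(k+1)=\int_0^1\E\bigl[\Delta\ell_t(X_{k,q})\bigr]\,dq,\qquad X_{k,q}=\Bin(k,q)+\Poi((1-q)\mu_t),
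\]
where the two summands are independent. This solves the recursion of \citet{paccagnan2021} for $\ell_t$. We use the integral form from Stein's method \citep{barbour1988}.

\begin{algorithm}[ht]
\caption{Local Tax Learning for Convex Social Costs (run separately at each facility)}\label{alg:convex}
\begin{algorithmic}[1]
\State \textbf{Initialize}: number of players $n$, horizon $T$, $S_1=\{0\}$, $\mu_1=0$.
\For{$t=1,\dots,T$}
\State For $k\in[n]$, post $\tau^t(k)=\begin{cases}\phi_t(k)-c(k)&\text{if $k$ is linked},\\ n&\text{if $k$ is isolated},\\-1&\text{if }k\notin S_t.\end{cases}$
\State Observe $x_t$ and $c(x_t)$.
\State Set $G_t=\phi_t(x_t+1)-\bar\ell_t'(\mu_t)$ if $x_t$ is a linked element of $S_t$, and $G_t=0$ otherwise.
\State Set $\mu_{t+1}=\mathrm{clip}(\mu_t+G_t/\sqrt T,\,0,\,n)$ and $S_{t+1}=S_t\cup\{x_t\}$.
\EndFor
\end{algorithmic}
\end{algorithm}

Unseen loads are subsidized and isolated loads are taxed heavily. If the optimum needs a different load, players who remain at an isolated one accumulate regret. If they move to an adjacent load, the facility learns a slope of $\ell$. A subsidy is actually paid in at most $n$ rounds per facility.

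\begin{theorem}\label{thm:convex}
Under Assumption~\ref{asp:convex}, let every facility run Algorithm~\ref{alg:convex}. For every sequence of play and every profile $a^*$,
\[
\frac1T\sum_{t=1}^T\Psi(a^t)\le\sum_f\bar\ell_f(x_f(a^*))+\frac{\Reg_T(a^*)}T+\frac{Fn^2}{\sqrt T}+\frac{3Fn^3}T.
\]
In particular, if the costs are restrictions to $[n]$ of functions $c$ with $\rho_c\le\rho$, then for an optimal $a^*$ the first term is at most $\rho\cdot\OPT$.
\end{theorem}

Proposition~\ref{prop:lower} shows that $\sup_c\rho_c$ is the best possible factor for each class of costs closed under positive scaling. The algorithm does not need to know the class.

\begin{remark}\label{rem:large}
Let $c_f(k)=\tilde c_f(k/n)$, where $\tilde c_f:[0,1]\to[0,1]$ is $\beta$-smooth and $y\tilde c_f(y)$ is convex. This includes the costs of \citet{cui2024}. The second differences of $\ell_f$ are then at most $\kappa=(2+3\beta)/n$. Jensen's inequality for $\kappa k^2/2-\ell_f(k)$ gives $\bar\ell_f(z)\le\ell_f(z)+\kappa z/2$. Apart from regret, the average cost per player therefore exceeds its optimum by $O(F(1+\beta)/n+Fn/\sqrt T+Fn^2/T)$. So no-regret play approaches the social optimum as $n$ and $T/n^2$ grow, with no knowledge of $\beta$.
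\end{remark}

\section{Conclusion}

In atomic congestion games, the best worst-case factor available to a fully informed tax designer is also available to facilities that see only their own loads and costs. For costs of bounded degree, the number of rounds needed does not depend on the game. Three questions remain open.
\begin{enumerate}
\item Must the exponent of $1/\epsilon$ in Theorem~\ref{thm:main} grow with $d$?
\item Under arbitrary equilibrium selection, can a number of rounds independent of the game produce one static tax all of whose equilibria are within $B_{d+1}+\epsilon$?
\item Can Theorem~\ref{thm:convex} be obtained without subsidies?
\end{enumerate}

\appendix

\section{Missing Proofs in Section~\ref{sec:design}}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Choose $k$ with $\E\,\ell(\Poi(k))>r\ell(k)$. Take $m$ facilities and $km$ players, each of whom may use any single facility. Then $\OPT\le m\ell(k)$.

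Under any tax the game is finite and symmetric, so it has a symmetric mixed equilibrium \citep{nash1951}. Let $q_f$ be the probability that a player uses $f$ in this equilibrium. The map $q\mapsto\E\,\ell(\Bin(km,q))$ is convex, because its second derivative is a nonnegative combination of second differences of $\ell$. Hence the expected social cost is
\[
\sum_f\E\,\ell(\Bin(km,q_f))\ge m\,\E\,\ell(\Bin(km,1/m)).
\]
By Fatou's lemma, the right side exceeds $rm\ell(k)$ for large $m$. For $c(x)=x^d$, the choice $k=1$ gives $\E\,\ell(\Poi(1))/\ell(1)=B_{d+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:static}]
Let $\varphi(x)=x^d+\tau(x)$, where $\tau\ge0$ is the tax assigned to the cost $x^d$. We claim that $\varphi((k+1)w)\ge k\varphi(kw)$ for some $w>0$. Otherwise, with $\lambda=1+1/k$, we would have $\lambda^{jd}\le\varphi(\lambda^j)\le k^j\varphi(1)$ for all $j\ge1$. This contradicts $\lambda^d>k$.

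We now use a variant of the standard instances for untaxed games \citep{aland2011}. Take $k+1$ players of weight $w$ and $k+1$ facilities. Player $i$ may use facility $i$ alone, or all the other facilities. If everyone takes the second action, each player pays $wk\varphi(kw)$, and a deviation costs $w\varphi((k+1)w)$. So this profile is an equilibrium. Its social cost is $(k+1)(kw)^{d+1}$, while $\OPT\le(k+1)w^{d+1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
In round $t$ we have $\sum_iC_i(a^t;\tau^t)=\Psi(a^t)+\sum_fx_f^t\tau_f^t(x_f^t)$. If player $i$ deviates to $a_i^*$, the load on each $f\in a_i^*$ is at most $x_f^t+w_i\le x_f^t+z_f$. By monotonicity,
\[
\sum_iC_i(a_i^*,a_{-i}^t;\tau^t)\le\sum_fz_f\,(c_f+\tau_f^t)(x_f^t+z_f).
\]
Subtract this from the first identity and sum over $t$.
\end{proof}

\section{Missing Proofs in Section~\ref{sec:alg}}

\subsection{Costs of Bounded Degree}

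Throughout, $\gamma\le1/(8B)$ implies $\eta\alpha\le\eta B\le\gamma\le1/16$. When a single round is considered, we drop the index $t$ from $x,v,s,y,\xi,\zeta,\sigma,\chi,E,G$ and $\tau$. We write $s'=s_{t+1}$ and $U=u_t(x_t)$.

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) Each function $c(x_t)^{1/d}\min\{1,x/x_t\}$ is continuous and nondecreasing, vanishes at $0$, and has a nonincreasing ratio to $x$. It lies below $c^{1/d}$ by Assumption~\ref{asp:degree}. All these properties are preserved by maxima. Note also that $\max u_t=M_t^{1/d}$.

(b) If $U\ge v$ then $\xi=U$. If $U<v$ and $y=\infty$, then $\xi=0$. If $U<v$ and $y<\infty$, continuity gives $u_t(y)=v$ and $x<y$, so $\xi=xu_t(y)/y\le U$.

The level stays nonnegative because $\eta\alpha\le1$. We prove the upper bound by induction. If $s>M_t$, then $y=\infty$ and $\xi=0$, so $s'\le s\le2M_t$. If $s\le M_t$, then \eqref{eq:const} gives $s'\le(1+\eta B)M_t\le2M_t$.

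(c) The polynomial $g_v$ has nonnegative coefficients, and $u_t$ is nondecreasing. Both $v^d$ and $u_t^d$ are at most $2M_t$, so $\tau^t\le2BM_t$ by \eqref{eq:const}.
\end{proof}

If $\zeta_t=0$, part (a) forces $u_t\equiv0$. Part (b) and the update then give $s_t=s_{t+1}=0$, and $\tau^t\equiv0$.

\begin{proof}[Proof of Lemma~\ref{lem:monomial}]
By Lemma~\ref{lem:basic}(a), $\chi=x\zeta/z$ if $x\le z$, and $\chi=U$ if $x>z$.

Suppose that $x\le z$. Then $u_t(x+z)\le\zeta(1+x/z)=\zeta+\chi$. Also $(1+x/z)^d\le2^d\le B$ and $c(z)\ge\zeta^d$, so
\[
c(x+z)-Bc(z)\le\bigl((1+x/z)^d-B\bigr)c(z)\le(\zeta+\chi)^d-B\zeta^d.
\]
Suppose that $x>z$. Then $Uz/x\le\zeta$, so $u_t(x+z)\le U(1+z/x)\le\zeta+\chi$. Also
\[
c(x+z)\le(U^d+e_t)(1+z/x)^d\le(\zeta+\chi)^d+2^de_t.
\]
In both cases we obtain
\begin{equation}\label{eq:costpart}
c(x+z)-Bc(z)\le(\zeta+\chi)^d-B\sigma+2^de_t,\qquad\tau(x+z)\le g_v(\zeta+\chi).
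\end{equation}
If $\zeta=0$, then $\chi=0$ and $\tau\equiv0$, and the claim follows. Otherwise $x/z\ge\chi/\zeta$ and $U\ge\chi$, so $\frac xz\tau(x)\ge\frac\chi\zeta g_v(\chi)$. Combine this with \eqref{eq:costpart}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
We first compare $\chi$ and $\xi$.
\begin{itemize}
\item If $U\ge v$, then $\xi=U\ge\chi$. If moreover $\zeta<v$, then $z<x$, so $\chi=U=\xi$.
\item If $U<v$ and $y=\infty$, then $\zeta<v$ and $\xi=0\le\chi$.
\item If $U<v$ and $y<\infty$, then $\xi$ and $\chi$ are the values at $r=y$ and $r=z$ of the nonincreasing function $r\mapsto\min\{U,xu_t(r)/r\}$. Since $u_t(y)=v$, we have $z>y$ when $\zeta>v$, and $z<y$ when $\zeta<v$.
\end{itemize}

Now let $\zeta,v>0$. We claim that
\begin{equation}\label{eq:tangent}
E\le(\zeta^d-v^d)\Bigl(\frac v\zeta\,P(\chi/v)-\alpha\Bigr).
\end{equation}
Both sides are homogeneous of degree $d$ in $(\zeta,\chi,v)$, so we may assume that $v=1$. Expand $h_1(\zeta+\chi)$ in powers of $\chi$. Definition~\ref{def:poly} gives $\chi g_1(\chi)=\sum_{k=1}^d\chi^k\sum_{j=k}^d\binom jk\theta_j$, and $B=\sum_j\theta_j$. Hence
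\[
E=\sum_{j=0}^d\theta_j(\zeta^j-\zeta^d)+\frac1\zeta\sum_{k=1}^d\chi^k\sum_{j=k}^d\binom jk\theta_j\bigl(\zeta^{j-k+1}-1\bigr).
\]
For $0\le i\le d$, concavity of $r\mapsto r^{i/d}$ gives $\zeta^i-1\le\frac id(\zeta^d-1)$. Thus the first sum is at most $-\alpha(\zeta^d-1)$, and the second term is at most $(\zeta^d-1)P(\chi)/\zeta$. This proves \eqref{eq:tangent}.

If $\zeta>v$, then $\frac v\zeta P(\chi/v)\le P(\xi/v)$ by the comparison above. If $\zeta<v$, this inequality is reversed, and $\zeta^d-v^d$ is negative. If $\zeta=v$, the right side of \eqref{eq:tangent} is zero. In each case $E\le(\sigma-s)G$. The formula for $s'$ is the update of Algorithm~\ref{alg:main} with $v^d$ factored out.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
If $\sigma=0$, then $E=s=s'=0$ and there is nothing to prove. Assume that $\sigma>0$, and write
\[
D=V(s,\sigma)-V(s',\sigma)=s-s'+(1+\gamma)\sigma\log\frac{\max\{s',\delta\sigma\}}{\max\{s,\delta\sigma\}}.
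\]
We bound $E-D/\eta$ in three exhaustive cases.

\emph{Case 1: $s\ge\delta\sigma$ and $s'\le(1+\gamma)s$.} Here $v>0$, and $b=\eta G=s'/s-1$ lies in $[-\eta B,\gamma]$. We use $\log(1+b)\ge b/(1+b)$. For $b\ge0$ it gives $(1+\gamma)\log(1+b)\ge b$. For $b<0$ it gives
\[
(1+\gamma)\log(1+b)\ge\frac{1+\gamma}{1-\gamma}\,b\ge b-4\gamma\eta B.
\]
By Lemma~\ref{lem:linear},
\[
\eta E\le\sigma b-(s'-s)\le(1+\gamma)\sigma\log(s'/s)-(s'-s)+4\gamma\eta B\sigma\le D+4\gamma\eta B\sigma.
\]
So $E-D/\eta\le4B\gamma\sigma$.

\emph{Case 2: $s'>(1+\gamma)\max\{s,\delta\sigma\}$.} If $\xi<v$, the update would give $s'\le(1+\eta B)s\le(1+\gamma)s$. Hence $v\le\xi\le U$, and $s'-s\le\eta BU^d$. Since $(1+\gamma)\log(1+\gamma)\ge\gamma$,
\[
D/\eta\ge\gamma^{-d}\sigma-BU^d.
\]
Since $v,\chi\le U$, we also have $E\le h_v(\zeta+\chi)\le B(\zeta+U)^d\le2^dB(\sigma+U^d)$. With $K=2^{d+1}B$,
\[
E-D/\eta\le K(\sigma+U^d)-\gamma^{-d}\sigma.
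\]
Let $\lambda=(2K)^{1/d}\gamma$, and note that $\lambda\le8B\gamma\le1$. If $x\le z/\lambda$, then $U\le\zeta/\lambda$. In that case $K(\sigma+U^d)\le2K\lambda^{-d}\sigma=\gamma^{-d}\sigma$, so $E-D/\eta\le0$. If $x>z/\lambda$, then $\sigma\le U^d\le c(x)$, and
\[
E-D/\eta\le2Kc(x)\le2K\lambda\,\frac xz\,c(x)\le16KB\gamma\,\frac xz\,c(x).
\]

\emph{Case 3: $s<\delta\sigma$ and $s'\le(1+\gamma)\delta\sigma$.} Here $v\le\gamma\zeta<\zeta$, so $\chi\le\xi$ by Lemma~\ref{lem:linear}. The update gives $\eta\xi^d/d\le s'\le2\delta\sigma$. Since $\delta=\gamma^d\eta$ and $2d\le2^d$, it follows that $\chi\le2\gamma\zeta$. For $r\ge v$ we have $h_v(r)\le r^d(1+Bv/r)$. Using $2d\le B$,
\[
h_v(\zeta+\chi)\le(1+2\gamma)^d(1+B\gamma)\,\sigma\le e^{2B\gamma}\sigma\le2\sigma\le B\sigma.
\]
Thus $E\le0$. The logarithm in $D$ is nonnegative, so $D\ge-s'\ge-2\delta\sigma$. Hence $E-D/\eta\le2\gamma^d\sigma\le2\gamma\sigma$.

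In all cases the lemma holds with $C=16KB$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:estimate}]
Let $I$ be the least integer with $(1+\gamma)^I\ge1/\gamma$, so that $(1+\gamma)^I\le2/\gamma$. Consider the bins $\bigl(z(1+\gamma)^{i-1},z(1+\gamma)^i\bigr]$ for $i\in[I]$. Rounds with $x_t\le z$ have $e_t=0$. The other rounds are of three kinds.

If $x_t$ lies beyond the last bin, then $x_t>z/\gamma$, so $e_t\le c(x_t)\le\gamma\frac{x_t}zc(x_t)$.

If an earlier load $x'$ fell in the same bin as $x_t$, then
\[
u_t(x_t)\ge c(x')^{1/d}\min\{1,x_t/x'\}\ge c(x_t)^{1/d}/(1+\gamma)
\]
by Assumption~\ref{asp:degree}. So $e_t\le d\gamma\,c(x_t)\le d\gamma\frac{x_t}zc(x_t)$.

The remaining rounds are first visits to a bin. Together they contribute at most
\[
c(z)\sum_{i=1}^I(1+\gamma)^{id}\le c(z)\,(2/\gamma)^d\,\frac{1+\gamma}\gamma\le(2/\gamma)^{d+1}c(z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
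For $z=0$ the left side is nonpositive, since the taxes are nonnegative. Let $z>0$.

We need two properties of $V$. First, $V\ge0$. This is clear for $s\le\sigma$, and for $s>\sigma$ it follows from $2\log r\le r$. Second, $V(s,\cdot)$ is continuous on $[0,\infty)$ and piecewise differentiable. Its derivative is $(1+\gamma)(1-\log(s/\sigma))$ where $s/\sigma>\delta$, and $(1+\gamma)\log(1/\delta)$ where $s/\sigma<\delta$. Both are at most $\Lambda=2(1+\log(1/\delta))$.

The sequence $\sigma_t$ is nondecreasing and bounded by $c(z)$, and $s_1=\sigma_1=0$. Therefore
\[
\sum_{t=1}^T\bigl[V(s_t,\sigma_t)-V(s_{t+1},\sigma_t)\bigr]
\le\sum_{t=2}^T\bigl[V(s_t,\sigma_t)-V(s_t,\sigma_{t-1})\bigr]\le\Lambda\,c(z).
\]
Sum Lemma~\ref{lem:monomial} over $t$, apply Lemmas~\ref{lem:potential} and~\ref{lem:estimate}, and multiply by $z$. The left side of the proposition is then at most
\[
\Bigl((B+C\gamma)T+\frac{\Lambda+2^{2d+1}}{\gamma^{d+1}}\Bigr)zc(z)+(C+2^dd)\,\gamma\sum_{t=1}^Tx_tc(x_t).
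\]
Since $\Lambda=O_d(\log(1/\gamma))$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:basic}(c), Lemma~\ref{lem:split} applies. Bound the contribution of each facility by Proposition~\ref{prop:local} with $z=x_f(a^*)$. Since $\sum_fz_fc_f(z_f)=\OPT$ and $\sum_fx_f^tc_f(x_f^t)=\Psi(a^t)$, we obtain \eqref{eq:main}.

For the second statement, take $\gamma\le1/(8B)$ to be a small enough multiple of $\epsilon$ that $C_d\gamma\le\frac12$ and $(B+2C_d\gamma)/(1-C_d\gamma)\le B+\epsilon$. Set $T_0=\lceil\gamma^{-(d+2)}\log(1/\gamma)\rceil$. Take expectations in \eqref{eq:main} and divide by $(1-C_d\gamma)T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:settle}]
Let $\epsilon'=\epsilon/(3B)$, and take $\gamma$ and $T_0$ from Theorem~\ref{thm:main} for accuracy $\epsilon'$. The designer keeps a threshold $L$, initially $0$. Call a round \emph{active} if $\Psi(a^t)>(1+\epsilon')L$. Only active rounds are passed to Algorithm~\ref{alg:main}; after any other round the tax is left unchanged. After each block of $T_0$ active rounds, set $L$ to their average social cost and restart the algorithm.

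Each block is a run of Algorithm~\ref{alg:main} with nonpositive regret. By Theorem~\ref{thm:main}, $L\le(B+\epsilon')\OPT$ at all times. Hence every inactive round has
\[
\Psi(a^t)\le(1+\epsilon')(B+\epsilon')\OPT\le(B+\epsilon)\OPT.
\]
After the first block, $L>0$ and $L\ge\OPT$. Each later block multiplies $L$ by more than $1+\epsilon'$. So at most $1+\log(B+1)/\log(1+\epsilon')$ blocks are completed, and there are $O_d(T_0/\epsilon)$ active rounds.
\end{proof}

\subsection{Convex Social Costs}

\begin{lemma}\label{lem:stein}
The function $\phi_t$ is nondecreasing and takes values in $[0,n]$. For every $k\ge0$,
\begin{equation}\label{eq:stein}
\ell_t(k)-k\phi_t(k)+\mu_t\phi_t(k+1)=\bar\ell_t(\mu_t),
\end{equation}
where $k\phi_t(k)=0$ for $k=0$. The function $\bar\ell_t$ is convex, $\bar\ell_t\le\bar\ell$, and $0\le\bar\ell_t'\le n$. At every linked load $k\ge1$ we have $\ell_t(k)=\ell(k)$ and $0\le\tau^t(k)\le n$.
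\end{lemma}

\begin{proof}
The function $\ell$ is convex, with $\ell(0)=0$ and increments in $[0,n]$. Hence $\ell_t$ is convex, has increments in $[0,n]$, and satisfies $0\le\ell_t\le\ell$ on the nonnegative integers. It equals $\ell$ at $0$ and at every linked load. The claims about $\bar\ell_t$ follow, since $\bar\ell_t'(\mu)=\E\,\Delta\ell_t(\Poi(\mu))$.

The variable $X_{k,q}$ is stochastically increasing in $k$ and in $\mu_t$. So $\phi_t$ is nondecreasing in both, and it takes values in $[0,n]$. Next,
\[
\frac d{dq}\,\E\,\ell_t(X_{k,q})=k\,\E\,\Delta\ell_t(X_{k-1,q})-\mu_t\,\E\,\Delta\ell_t(X_{k,q}).
\]
Since $X_{k,1}=k$ and $X_{k,0}\sim\Poi(\mu_t)$, integrating over $[0,1]$ gives \eqref{eq:stein}.

For $\mu_t=0$, this identity reads $\phi_t(k)=\ell_t(k)/k$. By monotonicity in $\mu_t$, we have $\phi_t(k)\ge c(k)$ at every linked $k\ge1$. This gives the bounds on the tax.
\end{proof}

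\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Fix a facility $f$ and let $z=x_f(a^*)$. In round $t$, let $x=x_t$, and let $j\le\min\{x,z\}$ be the number of players who use $f$ in both $a^t$ and $a^*$. Define
\[
L_{t,f}=j\,(c+\tau^t)(x)+(z-j)\,(c+\tau^t)(x+1)-x\,\tau^t(x),
\]
omitting terms whose coefficient is zero. Note that $z>j$ implies $x<n$. Counting the deviation costs exactly, as in the proof of Lemma~\ref{lem:split}, gives
\[
\sum_t\Psi(a^t)=\Reg_T(a^*)+\sum_f\sum_tL_{t,f}.
\]
We bound $L_{t,f}$ according to the status of $x$.

\emph{Linked load.} If $x\ge1$, then $(c+\tau^t)(x)=\phi_t(x)\le\phi_t(x+1)$. The load $x+1$ is either linked or unseen, so $(c+\tau^t)(x+1)$ either equals $\phi_t(x+1)$ or is nonpositive. Also $-x\tau^t(x)=\ell_t(x)-x\phi_t(x)$. By \eqref{eq:stein} and convexity of $\bar\ell_t$,
\[
L_{t,f}\le\bar\ell_t(\mu_t)+(z-\mu_t)\phi_t(x+1)\le\bar\ell_t(z)+(z-\mu_t)G_t\le\bar\ell(z)+(z-\mu_t)G_t.
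\]

\emph{Isolated load.} The load $x+1$ is unseen, so $(c+\tau^t)(x+1)\le0$, and $L_{t,f}\le jc(x)-(x-j)n$. If $j<x$, this is nonpositive. If $j=x$, then $x\le z$, and it equals $\ell(x)\le\ell(z)\le\bar\ell(z)$ by Jensen's inequality.

\emph{Unseen load.} All taxes lie in $[-1,n]$, so $L_{t,f}\le z(1+n)+x\le3n^2$. There are at most $n$ such rounds.

In the last two cases $G_t=0$. Therefore
\[
\sum_tL_{t,f}\le T\bar\ell(z)+\sum_t(z-\mu_t)G_t+3n^3.
\]
Since $|G_t|\le n$ and $z\in[0,n]$, the update of $\mu_t$ gives
\[
(z-\mu_{t+1})^2\le(z-\mu_t)^2-\frac{2(z-\mu_t)G_t}{\sqrt T}+\frac{n^2}T.
\]
Summing over $t$ yields $\sum_t(z-\mu_t)G_t\le n^2\sqrt T$. Summing over facilities proves the first statement.

For the second statement, the linear extension of $\ell_f$ lies below every convex extension. Hence $\bar\ell_f(z)\le\rho\,\ell_f(z)$ for all $z\in\{0,\dots,n\}$.
\end{proof}

\end{document}
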